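\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cpl}{\mathrm{Cpl}}
\newcommand{\bccpl}{\mathrm{Cpl}_{\mathrm{bc}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
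\newcommand{\bh}{\mathbf{h}}
\numberwithin{equation}{section}

\title{Estimating adapted Wasserstein distances:\\ minimax rates and a central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adapted Wasserstein ($\AW$) distance compares stochastic processes in a way that respects the flow of information. We determine how accurately it can be estimated from $n$ independent paths of each process. For $T\ge2$ periods, state dimension $d$ and positive densities in a large $s$-H\"older ball, the minimax risk for $\AW_p^p$ is $n^{-\beta}$ up to logarithmic factors, where
\[
\beta=\min\Big\{\frac{s}{2s+d(T-1)},\ \frac{p(s+1)}{2s+dT}\Big\},
\]
for all $p\ge1$ and $s>0$. In contrast with classical transport costs, no finite smoothness yields the Monte-Carlo rate. The obstruction comes from ties between optimal bicausal couplings. Under a stability condition that excludes such ties, we prove a $\sqrt n$ central limit theorem, with efficient variance, for an estimator of the unsmoothed distance $\AW_2$. The condition holds in every dimension as soon as one of the two processes depends weakly on its past. For scalar processes the transition is sharp: the Monte-Carlo rate is attainable exactly on those classes in which the future is a non-expansive function of the present.
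\end{abstract}

\section{Introduction}
\label{sec:intro}

Two models of a time series can have almost the same law on path space and still lead to very different optimal decisions. The adapted Wasserstein distance, also called nested distance, removes this defect by allowing only couplings that do not anticipate the future. Values of multistage stochastic programs and of hedging problems are Lipschitz with respect to it \cite{PP12,BBBE20}. The number $\AW_p(\mu,\nu)$ therefore measures what can be lost by using a model $\nu$ in place of $\mu$.

Often both laws are known only through samples, for instance historical paths and the output of a scenario generator. One would then like to estimate this number as accurately as possible and to attach a confidence interval to it. The usual approach is to estimate both laws in $\AW_p$ and apply the triangle inequality. For smooth densities on $[0,1]^{dT}$, Acciaio, Hou and Pammer \cite{AHP25} bound adapted distances by non-adapted ones and obtain the $\AW_1$-rate
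\[
n^{-\frac{k}{2k+dT}\frac{k}{k+1}},
\]
where $k$ is an integer below the smoothness $s$. This tends to the Monte-Carlo rate $n^{-1/2}$ as $k\to\infty$. It leaves open what the best rate for the distance is, and whether $n^{-1/2}$ is ever reached. For the classical cost $\W_2^2$ it is reached at a finite smoothness, with a Gaussian limit \cite{MBNW24}.

\paragraph*{Main Contributions}
Our first result identifies the optimal exponent for all $p\ge1$, $s>0$, $d\ge1$ and $T\ge2$ (see Theorem~\ref{thm:minimax}). Over densities that are bounded below and lie in a sufficiently large $s$-H\"older ball,
\begin{equation}\label{eq:beta}
\inf_{\hat\theta}\sup_{\mu,\nu}\E\big|\hat\theta-\AW_p^p(\mu,\nu)\big|=n^{-\beta+o(1)},
\quad
\beta:=\min\Big\{\frac{s}{2s+d(T-1)},\frac{p(s+1)}{2s+dT}\Big\}.
\end{equation}
The exponent $\beta$ always exceeds $s/(2s+dT)$, which is what the total variation bound of \cite{AHP25} gives with an optimal density estimator. On the other hand, $\beta<1/2$ for every $s$, even for $p=2$, $d=1$ and $T=2$.

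The reason is specific to adapted transport. At time $T-1$ one solves a transport problem whose cost is the present cost plus the optimal future cost. The second summand can cancel the preference of the first for monotone matchings. We construct $C^\infty$ laws for which two different matchings are optimal on an open set of histories. Small perturbations break these ties locally, and the distance then behaves like the $L^1$-norm of a regression function of $d(T-1)$ variables.

Our second result shows that the Monte-Carlo rate returns once ties are excluded quantitatively (see Theorem~\ref{thm:clt}). For pairs that we call stable, and $s>1+dT/2$, a debiased estimator satisfies
\[
\sqrt n\,\big(\hat\theta_n-\AW_2^2(\mu,\nu)\big)\Longrightarrow N(0,\sigma^2).
\]
The variance is the semiparametric efficiency bound. It can be estimated consistently, and it is positive if and only if $\mu\ne\nu$.

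Third, we prove that a pair is stable whenever the costs in its dynamic programming equations are twisted (see Theorem~\ref{thm:stable}). No regularity of optimal maps is assumed or used. This covers an arbitrary smooth law $\mu$ paired with a weakly dependent law $\nu$. As a consequence, the minimax \emph{exponent} depends on the \emph{radius} of the H\"older ball. For $d=1$ we locate the transition exactly in terms of a contraction coefficient (see Corollary~\ref{cor:phase}).

\paragraph*{Related Literature}
Rates for estimating a law in $\AW$ were obtained in \cite{BBBW22,AH24,Hou24,AHP25}, and comparisons with classical distances in \cite{BLPW24,AHP25}. If both laws are first convolved with a fixed Gaussian, the empirical measure converges at rate $n^{-1/2}$ \cite{Hou24,LPW25}, and Wang \cite{Wan26} recently found the limit law of that smoothed error. Lin, Gao, Blanchet and Glynn \cite{LGBG26} study inference for conditional transport between smooth densities. There the conditioning variables are matched identically, so the optimization over histories that drives our lower bound is absent. We know of no earlier minimax theorem for the value of $\AW_p^p$, and of no central limit theorem for the unsmoothed distance between nonparametric continuous laws.

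For classical transport costs, minimax rates without smoothness are studied in \cite{MN24,KW26}. For smooth densities and $p=1$, the second entry of $\beta$ is the exponent for estimating the law \cite{NB22} and the distance \cite{Lia19} in $\W_1$.

Several tools are borrowed. The lower bounds use moment-matching priors, as in \cite{LNS99,CL11}. The estimators use one-step corrections with sample splitting \cite{Sch86}. Lemma~\ref{lem:gradient} integrates second differences of a semiconcave function, an idea used in \cite{CPT23,CDM25}; related stability bounds for potentials are in \cite{DM23,MT24}. Triangular changes of variables in adapted transport appear in \cite{BPP23,JL25}. Optimality of the Knothe--Rosenblatt coupling for monotone scalar processes goes back to \cite{Rus85,BBLZ17}.

\paragraph*{Organization of the paper}
Section~\ref{sec:main} contains the setting and the statements. Section~\ref{sec:gap} proves two estimates for one-period transport. Section~\ref{sec:minimax} establishes the minimax rate and Section~\ref{sec:clt} the central limit theorem. Section~\ref{sec:twist} proves the stability criteria and the phase transition.

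\paragraph*{Notations}
Throughout, $T\ge2$, $Q=[0,1]^d$, $\calX=Q^T$, and
\[
m=dT,\qquad D=d(T-1),\qquad q=\min(p,2),\qquad \ell_n=\frac{\log n}{n}.
\]
A path $x\in\calX$ has states $x_1,\dots,x_T$ and scalar coordinates $x^1,\dots,x^m$, listed in time order. We write $x_{1:t}=(x_1,\dots,x_t)$, $x_{<t}=x_{1:t-1}$, $x^{<j}=(x^1,\dots,x^{j-1})$, $|x|_p^p=\sum_j|x^j|^p$ and $|x|=|x|_2$. Lebesgue measure on any unit cube is $\lambda$. The laws $\mu,\nu$ have densities $f,g$. The marginal density of $X_{1:t}$ under $\mu$ is $f_{1:t}$, and the conditional law $\mu_{x_{<t}}$ of $X_t$ has density $f_t(x_{<t},\cdot)$.

With $k=\lceil s\rceil-1$, the norm $\|\cdot\|_{C^s}$ adds the supremum norms of the derivatives up to order $k$ and the $(s-k)$-H\"older seminorms of those of order $k$. Thus $\|\cdot\|_{C^1}$ is the Lipschitz norm, and a finite $C^2$-norm means a Lipschitz gradient. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on the fixed parameters of the statement at hand.

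\section{Main Results}
\label{sec:main}

\subsection{Adapted Wasserstein distance and dynamic programming}

\begin{definition}
A coupling $\pi\in\cpl(\mu,\nu)$ is \emph{bicausal}, written $\pi\in\bccpl(\mu,\nu)$, if for each $t$ the conditional law of $(X_t,Y_t)$ given $(X_{<t},Y_{<t})$ is a coupling of $\mu_{X_{<t}}$ and $\nu_{Y_{<t}}$. For $p\ge1$ we set
\[
\theta_p(\mu,\nu):=\AW_p^p(\mu,\nu)=\inf_{\pi\in\bccpl(\mu,\nu)}\int|x-y|_p^p\,d\pi .
\]
\end{definition}

Let $\OT(c;\rho,\sigma)=\min_{\pi\in\cpl(\rho,\sigma)}\int c\,d\pi$. Starting from $V_T=0$, define backwards
\begin{equation}\label{eq:dpp}
\begin{split}
c_t(x_{1:t},y_{1:t})&=|x_t-y_t|_p^p+V_t(x_{1:t},y_{1:t}),\\
V_{t-1}(x_{<t},y_{<t})&=\OT\big(c_t((x_{<t},\cdot),(y_{<t},\cdot));\mu_{x_{<t}},\nu_{y_{<t}}\big).
\end{split}
\end{equation}
For continuous positive densities these functions are continuous, $V_0=\theta_p(\mu,\nu)$, and an optimal bicausal coupling exists. The same recursion computes the bicausal problem with an additional continuous terminal cost $V_T$; see \cite[Section~5]{BBLZ17}.

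We use two further elementary facts. First, gluing with maximal couplings shows, for probability densities on $Q$, that
\begin{equation}\label{eq:lip}
|\OT(c;\rho,\sigma)-\OT(c';\rho',\sigma')|\le\|c-c'\|_\infty+\|c\|_\infty\big(\|\rho-\rho'\|_1+\|\sigma-\sigma'\|_1\big).
\end{equation}
Second, call a Borel bijection $Z$ of $\calX$ \emph{biadapted} if $Z(x)_{1:t}$ and $Z^{-1}(x)_{1:t}$ depend only on $x_{1:t}$, for each $t$. Such maps preserve the filtration. Hence, for biadapted $Z,Z'$, the push-forward $(Z,Z')_\#$ is a bijection from $\bccpl(\mu,\nu)$ onto $\bccpl(Z_\#\mu,Z'_\#\nu)$.

\subsection{Minimax rate for the $\AW$-distance}

We observe independent samples $X^{(1)},\dots,X^{(n)}\sim\mu$ and $Y^{(1)},\dots,Y^{(n)}\sim\nu$.

\begin{definition}
For $s,L>0$ and $\gamma>1$, let $\calD^s(L,\gamma)$ be the set of laws on $\calX$ whose density satisfies $f\ge1/\gamma$ and $\|f-1\|_{C^s}\le L$. The \emph{minimax risk} of a class $\calC$ is
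\[
\calR_{n,p}(\calC)=\inf_{\hat\theta}\sup_{\mu,\nu\in\calC}\E\big|\hat\theta-\theta_p(\mu,\nu)\big|,
\]
where $\hat\theta$ ranges over all measurable functions of the two samples.
\end{definition}

\begin{theorem}\label{thm:minimax}
Let $p\ge1$, $s>0$, $\gamma>1$, and let $\beta$ be as in \eqref{eq:beta}. There is $L^*=L^*(p,s,\gamma,d,T)$ such that for every $L\ge L^*$, some constant $C$ and all large $n$,
\[
(\log n)^{-C}\,n^{-\beta}\le\calR_{n,p}\big(\calD^s(L,\gamma)\big)\le(\log n)^{C}\,n^{-\beta}.
\]
The upper bound holds for every $L>0$. The lower bound holds even if $\nu$ is known and has a $C^\infty$ density.
\end{theorem}

For $p\ge T/(T-1)$, and so for all $p\ge2$, the exponent is $\beta=s/(2s+d(T-1))$.

\begin{remark}
For $p>1$ the laws in Example~\ref{ex:ties} stay at a positive distance from each other. For $p\ge T/(T-1)$, the same exponent therefore governs the estimation of $\AW_p$ itself over pairs with $\AW_p\ge\delta_0$, for each small fixed $\delta_0>0$. In contrast, for $p>1$ and $s$ large, $\W_p^p$ can be estimated at rate $n^{-1/2}$ on the whole class $\calD^s(L,\gamma)$; see Remark~\ref{rem:classical}.
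\end{remark}

\subsection{Central limit theorem for the $\AW_2$-distance}

In the rest of this section $p=2$. For $\pi\in\bccpl(\mu,\nu)$ put $b_\pi(x)=\E_\pi[Y|X=x]$ and $b'_\pi(y)=\E_\pi[X|Y=y]$, with versions taking values in $\calX$.

\begin{definition}
The pair $(\mu,\nu)$ is \emph{$\kappa$-stable} if there is an optimal $\pi^*\in\bccpl(\mu,\nu)$ such that, for all $\pi\in\bccpl(\mu,\nu)$,
\[
\|b_\pi-b_{\pi^*}\|_{L^1(\mu)}+\|b'_\pi-b'_{\pi^*}\|_{L^1(\nu)}\le\kappa\Big(\int|x-y|^2\,d\pi-\theta_2(\mu,\nu)\Big)^{1/2}.
\]
\end{definition}

The \emph{Rosenblatt map} $U_f:\calX\to\calX$ has components $U_f^j(x)=\mu(X^j\le x^j\,|\,X^{<j}=x^{<j})$. For a bounded vector field $e:\calX\to\R^m$, set $\tilde e=(DU_f)^{-\top}e$, where $DU_f$ is the Jacobian matrix, and
\begin{equation}\label{eq:A}
\calA_fe(x)=-\sum_{j=1}^m\E_\mu\Big[\tilde e^j(X)\big(\mathbf 1_{\{x^j\le X^j\}}-U_f^j(X)\big)\,\Big|\,X^{<j}=x^{<j}\Big].
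\end{equation}
The \emph{influence functions} attached to an optimal coupling $\pi^*$ are
\begin{equation}\label{eq:influence}
\Phi=2\calA_f(\id-b_{\pi^*}),\qquad\Psi=2\calA_g(\id-b'_{\pi^*}).
\end{equation}
For a stable pair they do not depend on the choice of $\pi^*$, up to null sets.

To define the estimator, assume that $n$ is even and split $\{1,\dots,n\}$ into halves $I$ and $I^c$. From the observations in $I^c$ compute the pilot estimators $\hat\mu,\hat\nu$ of Lemma~\ref{lem:pilot}. Choose any optimal $\hat\pi\in\bccpl(\hat\mu,\hat\nu)$, let $\hat\Phi,\hat\Psi$ be its influence functions, and form
\begin{equation}\label{eq:onestep}
\theta_2(\hat\mu,\hat\nu)+\frac2n\sum_{i\in I}\big(\hat\Phi(X^{(i)})+\hat\Psi(Y^{(i)})\big),
\qquad
\frac2n\sum_{i\in I}\big(\hat\Phi(X^{(i)})^2+\hat\Psi(Y^{(i)})^2\big).
\end{equation}
Exchange $I$ and $I^c$ and average the results. The first quantity yields $\hat\theta_n$ and the second yields $\hat\sigma_n^2$. The pilots take finitely many values, so these choices raise no measurability issue.

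\begin{theorem}\label{thm:clt}
Let $s>1+dT/2$, and let $\mu,\nu\in\calD^s(L,\gamma)$ be $\kappa$-stable. Then
\[
\sqrt n\,\big(\hat\theta_n-\AW_2^2(\mu,\nu)\big)\Longrightarrow N(0,\sigma^2),\qquad\sigma^2=\int\Phi^2d\mu+\int\Psi^2d\nu .
\]
Moreover,
\begin{enumerate}[(i)]
\item $\E|\hat\theta_n-\AW_2^2(\mu,\nu)|\lesssim n^{-1/2}$ uniformly over all such pairs;
\item $\hat\sigma_n^2\to\sigma^2$ in probability, and $\sigma^2>0$ if and only if $\mu\ne\nu$;
\item $\hat\theta_n$ is asymptotically efficient at $(\mu,\nu)$ in the model of all pairs of positive $C^s$ densities.
\end{enumerate}
\end{theorem}

For $\mu\ne\nu$ this gives asymptotically exact confidence intervals for $\AW_2^2(\mu,\nu)$, and hence for $\AW_2(\mu,\nu)$.

\subsection{Stable pairs and the phase transition}

\begin{definition}
For $\tau>0$, the pair $(\mu,\nu)$ is \emph{$\tau$-twisted} if each cost $c_t$ in \eqref{eq:dpp} is continuously differentiable and, for every fixed history $(x_{<t},y_{<t})$,
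\begin{equation}\label{eq:twist}
\begin{split}
|\nabla_{x_t}c_t(x_t,y_t)-\nabla_{x_t}c_t(x_t,y_t')|&\ge\tau|y_t-y_t'|,\\
|\nabla_{y_t}c_t(x_t,y_t)-\nabla_{y_t}c_t(x_t',y_t)|&\ge\tau|x_t-x_t'|
\end{split}
\end{equation}
for all $x_t,x_t',y_t,y_t'\in Q$.
\end{definition}

When $d=1$, let $F_\mu^t(x_{1:t},u)\in[0,1]^{T-t}$ be the future path obtained from $x_{1:t}$ by evaluating the successive conditional quantile functions of $\mu$ at $u\in[0,1]^{T-t}$. Define the \emph{contraction coefficient}
\[
\Lambda(\mu)=\max_{1\le t<T}\ \sup_{x_{1:t}}\big\|\partial_{x_t}F^t_\mu(x_{1:t},\cdot)\big\|_{L^2(\lambda)} .
\]
For $T=2$ this is the Lipschitz constant of $x_1\mapsto\mu_{x_1}$ in $\W_2$.

\begin{theorem}\label{thm:stable}
Every $\tau$-twisted pair $\mu,\nu\in\calD^2(L,\gamma)$ has a unique optimal bicausal coupling and is $\kappa$-stable, with $\kappa=\kappa(\tau,L,\gamma,d,T)$. Moreover, a pair in $\calD^2(L,\gamma)$ is twisted in each of the following cases:
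\begin{enumerate}[(i)]
\item $\|\nabla_{y_{<t}}g_t\|_{C^1}\le\varepsilon$ for $t=2,\dots,T$, where $\varepsilon=\varepsilon(L,\gamma,d,T)>0$; here $\tau=1$;
\item $d=1$ and $\Lambda(\mu)\Lambda(\nu)<1$; here $\tau=2-2\Lambda(\mu)\Lambda(\nu)$;
\item $d=1$ and all conditional quantile functions of both laws are nondecreasing in the past states; here $\tau=2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:phase}
Let $s>1+dT/2$ and $\gamma>1$, and let $L^*$ be the radius constructed in the proof of Theorem~\ref{thm:minimax} for $p=2$.
\begin{enumerate}[(i)]
\item There is $L_*>0$ such that
\[
\calR_{n,2}\big(\calD^s(L,\gamma)\big)\ \begin{cases}\simeq n^{-1/2},&0<L\le L_*,\\ =n^{-\frac{s}{2s+d(T-1)}+o(1)},&L\ge L^*.\end{cases}
\]
\item If $d=1$ and $L\ge L^*$, then
\[
\calR_{n,2}\big(\{\mu\in\calD^s(L,\gamma):\Lambda(\mu)\le\Lambda_0\}\big)\ \begin{cases}\simeq n^{-1/2},&0\le\Lambda_0\le1,\\ =n^{-\frac{s}{2s+T-1}+o(1)},&\Lambda_0>1.\end{cases}
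\]
\end{enumerate}
\end{corollary}

\begin{remark}
We do not determine the logarithmic factor in Theorem~\ref{thm:minimax}, and we do not claim that the threshold $s>1+dT/2$ is optimal. The estimators use $s,L,\gamma$ and are not designed to be computationally efficient.
\end{remark}

\section{Linking duality gaps with Kantorovich potentials}
\label{sec:gap}

For a continuous cost $c$ on $Q\times Q$, a \emph{conjugate pair} $(\phi,\psi)$ satisfies $\phi(x)=\min_y(c(x,y)-\psi(y))$ and $\psi(y)=\min_x(c(x,y)-\phi(x))$. By Kantorovich duality, $\OT(c;\rho,\sigma)$ is the maximum of $\int\phi\,d\rho+\int\psi\,d\sigma$ over conjugate pairs. We call the maximizers \emph{potentials}. The next lemma underlies both the minimax upper bound and the stability criterion.

\begin{lemma}\label{lem:gradient}
Let $1<q\le2$. Suppose that $\nabla_xc$ is continuous, $|\nabla_xc|\le K$, and $|\nabla_xc(x,y)-\nabla_xc(x',y)|\le K|x-x'|^{q-1}$. Let $(\phi,\psi)$ be a conjugate pair, and let $(X,Y)$ be a random element of $Q\times Q$ such that $X$ has a density bounded by $M$. Then, with $G=\E[c(X,Y)-\phi(X)-\psi(Y)]$,
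\[
\E\big|\nabla_xc(X,Y)-\nabla\phi(X)\big|\le d\,(2+8KM)\,G^{1-1/q}.
\]
\end{lemma}

\begin{proof}
The function $\phi$ is $K$-Lipschitz. Put $\Gamma(x,y)=c(x,y)-\phi(x)-\psi(y)\ge0$. Since $\phi(x')\le c(x',y)-\psi(y)$,
\begin{equation}\label{eq:super}
\phi(x')\le\phi(x)+\langle\nabla_xc(x,y),x'-x\rangle+K|x'-x|^q+\Gamma(x,y).
\end{equation}
Let $x$ be an interior point at which $\phi$ is differentiable. Choosing $y$ with $\Gamma(x,y)=0$ forces $\nabla_xc(x,y)=\nabla\phi(x)$. Hence \eqref{eq:super} also holds with $\nabla\phi(x)$ in place of $\nabla_xc(x,y)$ and without the last term.

Fix a coordinate $i$ and $0<r\le1/2$. For $r\le x^i\le1-r$ put
\[
H(x)=2\phi(x)-\phi(x+re_i)-\phi(x-re_i)+2Kr^q .
\]
Take $x'=x\pm re_i$ in both inequalities. This shows that $H(x)\ge0$, and that $\partial_{x^i}c(x,y)$ and $\partial_i\phi(x)$ lie in a common interval of length $(H(x)+2\Gamma(x,y))/r$.

For a $K$-Lipschitz function $v$ on $[0,1]$,
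\begin{multline*}
\int_r^{1-r}\big(2v(u)-v(u+r)-v(u-r)\big)du\\
=\Big(\int_r^{2r}v-\int_0^rv\Big)+\Big(\int_{1-2r}^{1-r}v-\int_{1-r}^1v\Big)\le2Kr^2 .
\end{multline*}
The integral of $H$ is therefore at most $4Kr^q$. The event $X^i\notin[r,1-r]$ has probability at most $2Mr$, and on it the two derivatives differ by at most $2K$. Altogether,
\[
\E|\partial_{x^i}c(X,Y)-\partial_i\phi(X)|\le\frac{2G}r+8KMr^{q-1}.
\]
For $r>1/2$ this is trivial, because $M\ge1$. Take $r=G^{1/q}$, or let $r\downarrow0$ if $G=0$, and sum over $i$.
\end{proof}

For a bounded function $\delta$ on $Q$, define
\[
\|\delta\|_*=\sup\Big\{\int\varphi\,\delta:\ \varphi\text{ Lipschitz},\ \|\varphi\|_1+\|\nabla\varphi\|_1\le1\Big\}\le\|\delta\|_\infty .
\]

\begin{lemma}\label{lem:dual}
Let $p\ge1$ and $c(x,y)=|x-y|_p^p$. Let $\rho,\sigma,\hat\rho,\hat\sigma$ be probability densities on $Q$ with $\rho,\sigma\le M$, and let $(\hat\phi,\hat\psi)$ be potentials for $(\hat\rho,\hat\sigma)$. Then
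\[
0\le\OT(c;\rho,\sigma)-\int\hat\phi\,\rho-\int\hat\psi\,\sigma\lesssim\big(\|\rho-\hat\rho\|_*+\|\sigma-\hat\sigma\|_*\big)^q .
\]
\end{lemma}

\begin{proof}
Call the middle expression $G$ and the bracket $\epsilon$. Duality gives $G\ge0$. Let $(\phi,\psi)$ be potentials for $(\rho,\sigma)$. Optimality of $(\hat\phi,\hat\psi)$ gives $\int(\phi-\hat\phi)\hat\rho+\int(\psi-\hat\psi)\hat\sigma\le0$. Therefore
\[
G\le\int(\phi-\hat\phi)(\rho-\hat\rho)+\int(\psi-\hat\psi)(\sigma-\hat\sigma)
\lesssim\epsilon\,\big(\|\nabla\phi-\nabla\hat\phi\|_1+\|\nabla\psi-\nabla\hat\psi\|_1\big),
\]
by the $L^1$-Poincar\'e inequality and because $\rho-\hat\rho$ and $\sigma-\hat\sigma$ have integral zero. For $p=1$ the gradients are bounded and we are done.

For $p>1$, let $(X,Y)$ be optimal for $(\rho,\sigma)$. Its expected gap is $0$ for $(\phi,\psi)$ and $G$ for $(\hat\phi,\hat\psi)$. Two applications of Lemma~\ref{lem:gradient} give $\int|\nabla\phi-\nabla\hat\phi|\,\rho\lesssim G^{1-1/q}$, and likewise for $\psi$ and $\sigma$. The constant in the lemma is understood to depend also on a positive lower bound for $\rho$ and $\sigma$, which is available in all our applications. With this bound we obtain $G\lesssim\epsilon\,G^{1-1/q}$, that is, $G\lesssim\epsilon^q$.
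\end{proof}

Thus Lemma~\ref{lem:dual} is used for densities with $1/M\le\rho,\sigma\le M$, and its constant depends only on $p,d,M$.

\section{Minimax rate for the $\AW$-distance}
\label{sec:minimax}

In this section we prove Theorem~\ref{thm:minimax}. Set
\[
r_n=\ell_n^{s/(2s+D)},\qquad\epsilon_n=\big(r_n+\ell_n^{(s+1)/(2s+m)}\big)\log n .
\]

\subsection{A pilot estimator}

\begin{lemma}\label{lem:pilot}
Let $\calC\subseteq\calD^s(L,\gamma)$. There is an estimator $\hat\mu$, based on $n$ observations and taking finitely many values in $\calC$, with the following property. For every $\mu\in\calC$, with probability at least $1-1/n$, its density $\hat f$ satisfies
\begin{enumerate}[(a)]
\item $\|f-\hat f\|_\infty\lesssim\ell_n^{s/(2s+m)}$;
\item $\|f_{1:T-1}-\hat f_{1:T-1}\|_\infty\lesssim r_n$;
\item $\sup_{z\in Q^{T-1}}\|f(z,\cdot)-\hat f(z,\cdot)\|_*\lesssim\epsilon_n$.
\end{enumerate}
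\end{lemma}

\begin{proof}
Write $x=(z,x_T)$. Let $P_i$ be the orthogonal projection, in the variable $z$, onto functions that are polynomials of degree less than $s$ on each dyadic cube of side $2^{-i}$. Let $P_j'$ be the analogous projection in $x_T$. These operators commute and are uniformly bounded in the supremum norm. By Taylor's formula, they approximate a function of bounded $C^s$-norm within $O(2^{-is})$ and $O(2^{-js})$, respectively.

For each $(i,j)$ with $2^{iD+jd}\ell_n\le1$, take the orthonormal basis of the range of $P_iP'_j$ obtained by rescaling a fixed polynomial basis to each box. Its elements $e$ satisfy $\|e\|_\infty\lesssim2^{(iD+jd)/2}\le\ell_n^{-1/2}$ and $\int e^2f\le1+L$. Altogether there are polynomially many such $e$. By Bernstein's inequality and a union bound, with probability at least $1-1/n$,
\begin{equation}\label{eq:bernstein}
\max_e\Big|\frac1n\sum_{k=1}^ne(X^{(k)})-\int ef\Big|\lesssim\sqrt{\ell_n}.
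\end{equation}
By the Arzel\`a--Ascoli theorem, the densities of $\calC$ contain a finite $1/n$-net in the supremum norm. Let $\hat f$ minimize the left-hand side of \eqref{eq:bernstein} over this net, and put $\delta=f-\hat f$. On the event \eqref{eq:bernstein} we have $\max_e|\int e\delta|\lesssim\sqrt{\ell_n}$, and $\|\delta\|_{C^s}\le2L$. Hence
\[
\|P'_j\delta\|_\infty\le\|P_iP_j'\delta\|_\infty+\|P'_j(\delta-P_i\delta)\|_\infty\lesssim(2^{iD+jd}\ell_n)^{1/2}+2^{-is}
\]
for all admissible $(i,j)$.

Let $J$ be the largest integer with $2^{-J}\ge\ell_n^{1/(2s+m)}$. For $0\le j\le J$, take the largest $i$ with $2^{-i}\ge(2^{jd}\ell_n)^{1/(2s+D)}$. This pair is admissible and gives
\begin{equation}\label{eq:levels}
\|P_j'\delta\|_\infty\lesssim(2^{jd}\ell_n)^{s/(2s+D)}.
\end{equation}
At $j=0$ this proves (b). At $j=J$ the right-hand side is of order $2^{-Js}$, which proves (a).

For (c), expand $\delta=P'_0\delta+\sum_{j\ge1}(P_j'-P'_{j-1})\delta$. For fixed $z$, the $j$-th term has integral zero on each dyadic cube of side $2^{1-j}$. The Poincar\'e inequality on these cubes bounds its $\|\cdot\|_*$-norm by a multiple of $2^{-j}$ times its supremum norm. Therefore
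\[
\|\delta(z,\cdot)\|_*\lesssim\sum_{j=0}^J2^{-j}(2^{jd}\ell_n)^{s/(2s+D)}+\sum_{j>J}2^{-j(s+1)}.
\]
The first sum is geometric with $O(\log n)$ terms. Its first and last terms have orders $r_n$ and $2^{-J(s+1)}$. This proves (c).
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:minimax}}

The estimator debiases the last-period value function separately at each pair of histories, and then solves the remaining $(T-1)$-period problem.

\begin{proof}[Proof of the upper bound]
We may assume that each sample has size $2n$. Compute $\hat\mu,\hat\nu$ from the first halves, and work on the event of Lemma~\ref{lem:pilot} for both. By (b), (c) and the lower bound on the densities,
\[
\sup_z\|f_T(z,\cdot)-\hat f_T(z,\cdot)\|_*+\sup_w\|g_T(w,\cdot)-\hat g_T(w,\cdot)\|_*\lesssim\epsilon_n .
\]
Take a grid in $Q^{T-1}$ with mesh of order $n^{-1/\min(s,1)}$. For grid points $z,w$, let $(\hat\phi_{z,w},\hat\psi_{z,w})$ be potentials for $(\hat\mu_z,\hat\nu_w)$ and the cost $|x_T-y_T|_p^p$. With the normalization $\hat\phi_{z,w}(0)=0$ they are uniformly bounded. The conditional densities of $\mu$ and $\nu$ are bounded above and below, so Lemma~\ref{lem:dual} gives
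\begin{equation}\label{eq:lastlinear}
\Big|V_{T-1}(z,w)-\int\hat\phi_{z,w}\,d\mu_z-\int\hat\psi_{z,w}\,d\nu_w\Big|\lesssim\epsilon_n^q .
\end{equation}

We estimate these two integrals from the second halves. Choose $i$ with $2^{-i}\simeq\ell_n^{1/(2s+D)}$, and let $e$ run over the orthonormal basis of the range of $P_i$ on $Q^{T-1}$. For bounded $\varphi$ on $Q$ set
\[
\hat F_\varphi(z)=\sum_ee(z)\,\frac1n\sum_{k=n+1}^{2n}e(X^{(k)}_{<T})\,\varphi(X_T^{(k)}).
\]
Its mean is $P_iF_\varphi$, where $F_\varphi(z)=\int\varphi(x_T)f(z,x_T)\,dx_T$ satisfies $\|F_\varphi\|_{C^s}\lesssim\|\varphi\|_\infty$. Conditionally on the first halves, the $\hat\phi_{z,w}$ are polynomially many fixed functions. Bernstein's inequality, as in \eqref{eq:bernstein}, shows that with probability at least $1-1/n$,
\[
\|\hat F_\varphi-F_\varphi\|_\infty\lesssim(2^{iD}\ell_n)^{1/2}+2^{-is}\lesssim r_n
\]
simultaneously for all these functions $\varphi$. Define $\hat F'_\varphi$ in the same way from the $Y$-sample, and put
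\[
\hat V(z,w)=\frac{\hat F_{\hat\phi_{z,w}}(z)}{\hat f_{1:T-1}(z)}+\frac{\hat F'_{\hat\psi_{z,w}}(w)}{\hat g_{1:T-1}(w)} .
\]
Extend $\hat V$ to be constant on grid cells. By \eqref{eq:lip}, $V_{T-1}$ varies by $O(1/n)$ on each cell. With \eqref{eq:lastlinear} and Lemma~\ref{lem:pilot}(b) we get $\|\hat V-V_{T-1}\|_\infty\lesssim r_n+\epsilon_n^q$.

The estimator is
\[
\hat\theta=\inf_{\pi\in\bccpl(\hat\mu_{1:T-1},\hat\nu_{1:T-1})}\int\big(|z-w|_p^p+\hat V(z,w)\big)\,d\pi,
\]
truncated to $[0,m]$. Replacing $\hat V$ by $V_{T-1}$ changes the infimum by $O(r_n+\epsilon_n^q)$. By Lemma~\ref{lem:pilot}(b), the conditional densities of the pilots up to time $T-1$ are uniformly within $O(r_n)$ of the true ones. Applying \eqref{eq:lip} at each step of \eqref{eq:dpp}, we can thus replace the pilots by the true laws at a further cost $O(r_n)$. Hence $|\hat\theta-\theta_p(\mu,\nu)|\lesssim r_n+\epsilon_n^q$ outside an event of probability $O(1/n)$.

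For $p\le2$ this is the claim. For $p>2$ it is also the claim, because $m\le2D$ implies $2(s+1)/(2s+m)\ge s/(2s+D)$.
\end{proof}

\begin{remark}\label{rem:classical}
To estimate $\W_p^p(\mu,\nu)$, average the classical potentials of $(\hat\mu,\hat\nu)$ over the second halves of the samples. By Lemma~\ref{lem:dual} in dimension $m$ and Lemma~\ref{lem:pilot}(a), the risk is $O(n^{-1/2}+\ell_n^{qs/(2s+m)})$. This is $O(n^{-1/2})$ if $p>1$ and $s>m/(2q-2)$, for every radius $L$.
\end{remark}

\subsection{Sharpness of the rate in Theorem~\ref{thm:minimax}}

We first show that growth of order $r<2$ in many independent directions prevents estimation. Write $\omega^-=\max(-\omega,0)$.

\begin{lemma}\label{lem:fuzzy}
Fix $r\in[1,2)$, $\varsigma>0$ and $C_0\ge1$. Suppose that for each large $n$ we have an integer $N\in[n^\varsigma,n]$, a number $\Delta>0$, a law $\nu$, and laws $\mu^\omega$ with densities
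\[
f^\omega=f^0\Big(1+\sum_{k=1}^N\omega_ku_k\Big),\qquad\omega\in[-1,1]^N .
\]
Assume that the $u_k$ vanish outside disjoint sets $B_k$, that $\int u_kf^0=0$ and $n\int u_k^2f^0\le C_0$, and that for all $\omega$,
\begin{equation}\label{eq:sandwich}
\frac1{C_0}\Big(\frac1N\sum_k\omega_k^-\Big)^r-n^{-\varsigma}\le\frac{|\theta_p(\mu^\omega,\nu)-\theta_p(\mu^0,\nu)|}{\Delta}\le\frac{C_0}N\sum_k|\omega_k|^r+n^{-\varsigma}.
\end{equation}
Then $\inf_{\hat\theta}\sup_\omega\E|\hat\theta-\theta_p(\mu^\omega,\nu)|\gtrsim\Delta(\log n)^{-4r/(2-r)}$ for large $n$.
\end{lemma}

\begin{proof}
Let $K=\lceil\log n\rceil$, $A=34C_0^2$ and $t=(AK^4)^{-1/(2-r)}$. For a polynomial $P$ of degree at most $K$ on $[-1,1]$, Markov's inequality gives $\|P''\|_\infty\le K^4\|P\|_\infty$. Thus
\[
|P(t)+P(-t)-2P(0)|\le t^2K^4\|P\|_\infty=\frac{t^r}A\|P\|_\infty .
\]
By the Hahn--Banach and Riesz theorems, this linear functional is represented by a signed measure $\sigma=\sigma^+-\sigma^-$ on $[-1,1]$ of total variation at most $t^r/A\le1$. The measures $\delta_t+\delta_{-t}+\sigma^-$ and $2\delta_0+\sigma^+$ then have the same moments of orders $0,\dots,K$. Their common mass lies in $[2,3]$. Normalize them to probabilities $\Pi_1$ and $\Pi_0$, so that
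\[
\int\omega^-\,d\Pi_1\ge\frac t3,\qquad\int|\omega|^r\,d\Pi_0\le\frac{t^r}{2A}.
\]
Here $1/t$ is of the order of a power of $\log n$, while $N\ge n^\varsigma$. By Chebyshev's inequality, with probability tending to one, the middle term of \eqref{eq:sandwich} is at least $t^r/(17C_0)$ under $\Pi_1^{\otimes N}$, and at most $t^r/(34C_0)$ under $\Pi_0^{\otimes N}$.

We now compare the laws of the sample under these two priors. The masses $p_k=\mu^\omega(B_k)$ do not depend on $\omega$. Condition on which set, if any, contains each observation, and let $n_k$ be the number of observations in $B_k$. The groups are then independent under either prior. Relative to $\mu^0(\cdot|B_k)^{\otimes n_k}$, the $k$-th group has density $\int\prod_i(1+\omega u_k(x_i))\,\Pi_\iota(d\omega)$, for $\iota=0,1$. When the product is expanded, its terms are orthogonal, and those of degree at most $K$ agree for the two priors. The squared $L^2$-distance of the two densities is therefore at most
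\[
4\sum_{j>K}\binom{n_k}j\Big(\frac1{p_k}\int u_k^2f^0\Big)^j .
\]
Since $\E\binom{n_k}{j}\le(np_k)^j/j!$, this has mean at most $4\sum_{j>K}C_0^j/j!$. Summing over the groups and using Jensen's inequality, the total variation distance of the two sample laws is at most
\[
2n\Big(\sum_{j>K}\frac{C_0^j}{j!}\Big)^{1/2}\longrightarrow0 .
\]
Given $\hat\theta$, consider the test that compares $|\hat\theta-\theta_p(\mu^0,\nu)|/\Delta$ with $3t^r/(68C_0)$. It fails with probability at least $1/2-o(1)$ under one of the priors. Under that prior, $|\hat\theta-\theta_p(\mu^\omega,\nu)|\ge\Delta t^r/(68C_0)$ with probability at least $1/2-o(1)$.
\end{proof}

\begin{example}[The exponent $s/(2s+D)$]\label{ex:ties}
Fix $\chi_1,\chi_2,\chi_3\in C_c^\infty(0,1)$ with disjoint supports and unit $L^p$-norms. For small $\alpha\in\R^3$, let $\eta_\alpha$ be the density on $[0,1]$ with quantile function $u\mapsto u+\sum_i\alpha_i\chi_i(u)$. It is jointly smooth in $\alpha$ and its argument, $\eta_0=1$, and
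\[
\W_p^p(\eta_\alpha,\eta_{\alpha'})=|\alpha-\alpha'|_p^p .
\]
For histories $z,w\in Q^{T-1}$ write $\xi=z^D-\frac12$ and $\xi'=w^D-\frac12$. Given small smooth curves $\ba,\bb:[-\frac12,\frac12]\to\R^3$, define $\mu^0$ and $\nu$ by
\[
f^0(z,x_T)=\eta_{\ba(\xi)}(x^m),\qquad g(w,y_T)=\eta_{\bb(\xi')}(y^m).
\]
Under both laws, all scalar coordinates except the last are independent and uniform. Moreover, $V_{T-1}(z,w)=|\ba(\xi)-\bb(\xi')|_p^p$.

\medskip\noindent\textbf{A pair with ties.}
Let $p>1$, and let $r_0>0$ be small enough that the densities below are at least $(1+1/\gamma)/2$. Put
\[
k(\xi,\xi')=|\xi-\xi'|^p+|\ba(\xi)-\bb(\xi')|_p^p .
\]
We choose the curves so that their second and third components are even, so that $\ba_1(\xi)=\xi=-\bb_1(\xi)$ for $r_0\le|\xi|\le2r_0$, and so that
\begin{equation}\label{eq:certificate}
k(\xi,\xi')\ge\tfrac12k(\xi,\xi)+\tfrac12k(\xi',\xi')\qquad\text{for all }\xi,\xi'.
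\end{equation}

If $1<p\le2$, take an odd smooth function $a$ with $|a|\le3r_0$, $|a'|\le1$ and $a(\xi)=\xi$ for $|\xi|\le2r_0$. Set $\ba=(a,0,0)$ and $\bb=(-a,0,0)$. With $u=a(\xi)$ and $v=a(\xi')$, Clarkson's inequality gives
\[
k(\xi,\xi')\ge|u-v|^p+|u+v|^p\ge2^{p-1}(|u|^p+|v|^p),
\]
which is \eqref{eq:certificate}.

If $p>2$, take an even smooth function $A$ that vanishes near $0$, with $0\le A(\xi)\le\min(|\xi|,3r_0)$ and $A(\xi)=|\xi|$ for $r_0\le|\xi|\le2r_0$. With $a(\xi)=\operatorname{sgn}(\xi)A(\xi)$ and $B=6r_0$, set
\[
\ba=(a,B+A,B-A),\qquad\bb=(-a,A,-A).
\]
Let $S=A(\xi)+A(\xi')$ and $v=|A(\xi)-A(\xi')|$, so that $v\le S\le B$. If $\xi,\xi'$ have the same sign, then $|a(\xi)+a(\xi')|=S$. Otherwise $|\xi-\xi'|\ge S$. Writing $H(u)=(u+v)^p+(u-v)^p-2u^p$, we obtain
\[
k(\xi,\xi')\ge S^p+2B^p+H(B),\qquad\tfrac12k(\xi,\xi)+\tfrac12k(\xi',\xi')=S^p+2B^p+\tfrac12H(S).
\]
Since $u^p$ and $u^{p-1}$ are convex, $H$ is nonnegative and nondecreasing on $[v,\infty)$. This proves \eqref{eq:certificate}.

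By \eqref{eq:certificate}, matching histories identically is optimal, so $\theta_p(\mu^0,\nu)=\int k(\xi,\xi)\,d\xi>0$. But $k(\xi,-\xi)=k(\xi,\xi)$ for $r_0\le|\xi|\le2r_0$. In this region, reflecting $\xi$ is equally good.

\medskip\noindent\textbf{Breaking the ties.}
Let $h=n^{-1/(2s+D)}$, and choose $N\simeq h^{-D}$ disjoint cubes of side $h$ in $\{z:r_0\le\xi\le2r_0\}$. Rescale a fixed nonzero nonnegative function in $C_c^\infty((0,1)^D)$ to the $k$-th cube, and extend it to a function $\psi_k$ that is odd in $\xi$. Set
\[
\delta(z)=\varepsilon h^s\sum_k\omega_k\psi_k(z),\qquad
f^\omega(x)=f^0(x)+\delta(z)\,\partial_{\alpha_1}\eta_\alpha(x^m)\big|_{\alpha=\ba(\xi)} .
\]
Then $\|f^\omega-f^0\|_{C^s}\lesssim\varepsilon$, and $z$ is still uniform under $\mu^\omega$. Let
\[
L^*=1+\max\big(\|f^0-1\|_{C^s},\|g-1\|_{C^s}\big).
\]
For a small fixed $\varepsilon$, all these laws lie in $\calD^s(L^*,\gamma)$. They have the form required in Lemma~\ref{lem:fuzzy}, where $B_k$ consists of the paths with history in the $k$-th cube or its reflection. Also, $n\int u_k^2f^0\lesssim nh^{2s+D}=1$.

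The density $f^\omega$ is uniformly within $O(h^{2s})$ of $\eta_{\ba(\xi)+\delta(z)e_1}(x^m)$. By \eqref{eq:dpp} and \eqref{eq:lip},
\begin{equation}\label{eq:perturbed}
\theta_p(\mu^\omega,\nu)=\inf_{\pi\in\bccpl(\lambda,\lambda)}\int\Big(|z-w|_p^p+|\ba(\xi)+\delta(z)e_1-\bb(\xi')|_p^p\Big)d\pi+O(h^{2s}).
\end{equation}
The integrand differs from its value at $\delta=0$ by $O(|\delta(z)|)$. Hence
\[
|\theta_p(\mu^\omega,\nu)-\theta_p(\mu^0,\nu)|\lesssim\frac{h^s}N\sum_k|\omega_k|+h^{2s}.
\]

For the opposite bound, map $z$ to $w$ by reflecting $\xi$ on those pairs of cubes for which $\omega_k>0$, and set $w=z$ elsewhere. This involution preserves $\lambda$ and changes only the state at time $T-1$. It is therefore biadapted and induces a bicausal coupling. Where we reflect, the integrand in \eqref{eq:perturbed} equals $k(\xi,\xi)+|\delta|^p$. On the cubes with $\omega_k<0$ we have $\delta\xi\le0$. There the integrand equals, for large $n$,
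\[
k(\xi,\xi)+(2|\xi|-|\delta|)^p-(2|\xi|)^p\le k(\xi,\xi)-pr_0^{p-1}|\delta| .
\]
Consequently, for some $c_0>0$,
\[
\theta_p(\mu^\omega,\nu)-\theta_p(\mu^0,\nu)\le-c_0\frac{h^s}N\sum_k\omega_k^-+O(h^{qs}).
\]
As $q>1$, this proves \eqref{eq:sandwich} with $r=1$ and $\Delta=h^s$.

For $p=1$, use the same perturbation with $\ba=\bb=0$. Then \eqref{eq:perturbed} reads $\theta_1(\mu^\omega,\nu)=\int|\delta|\,d\lambda+O(h^{2s})$, and \eqref{eq:sandwich} holds with the same $r$ and $\Delta$.
\end{example}

\begin{example}[The exponent $p(s+1)/(2s+m)$]\label{ex:null}
Let $1\le p<2$ and $\mu^0=\nu=\lambda$. Divide $\calX$ into $N=h^{-m}$ cubes of side $h=1/\lceil n^{1/(2s+m)}\rceil$. Take a nonzero $\chi\in C_c^\infty((0,1)^m)$ and put $\psi=\partial_m\chi$. Let $\chi_k,\psi_k$ be their rescalings to the $k$-th cube, and set
\[
f^\omega=1+\varepsilon h^s\sum_k\omega_k\psi_k .
\]
For small $\varepsilon$ these laws lie in $\calD^s(L,\gamma)$, and $n\int u_k^2\lesssim1$.

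The map that replaces $x^m$ by $x^m+\varepsilon h^{s+1}\sum_k\omega_k\chi_k(x)$ is the Rosenblatt map of $\mu^\omega$. It is biadapted and pushes $\mu^\omega$ to $\lambda$, so
\[
\theta_p(\mu^\omega,\lambda)\lesssim h^{p(s+1)}\frac1N\sum_k|\omega_k|^p .
\]
The function $h\sum_k\operatorname{sgn}(\omega_k)\psi_k$ has a bounded Lipschitz constant. Integrating it against $\mu^\omega-\lambda$ gives
\[
\theta_p(\mu^\omega,\lambda)\gtrsim\W_1(\mu^\omega,\lambda)^p\gtrsim h^{p(s+1)}\Big(\frac1N\sum_k|\omega_k|\Big)^p .
\]
Thus \eqref{eq:sandwich} holds with $r=p$ and $\Delta=h^{p(s+1)}$.
\end{example}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
Apply Lemma~\ref{lem:fuzzy} to Example~\ref{ex:ties}, and for $p<2$ also to Example~\ref{ex:null}. For $p\ge2$ the minimum defining $\beta$ is its first entry.
\end{proof}

\section{Central limit theorem for the $\AW_2$-distance}
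\label{sec:clt}

The set of bicausal couplings depends nonlinearly on the marginals. We therefore carry a change of the marginals over to the cost by a biadapted map, and linearize that map.

\subsection{First-order expansion}

For $\mu\in\calD^2(L,\gamma)$, each component of $U_f$ is a ratio of partial integrals of $f$, with denominator bounded below. The Jacobian of $U_f$ is triangular, with diagonal bounded below. Hence $U_f$ is a biadapted diffeomorphism of $\calX$ that pushes $\mu$ to $\lambda$, and both $U_f$ and $U_f^{-1}$ have bounded $C^2$-norm. For two such densities, $\|U_f-U_{\hat f}\|_{C^1}\lesssim\|f-\hat f\|_{C^1}$. Formula \eqref{eq:A} then gives
\begin{equation}\label{eq:Abounds}
\begin{gathered}
\|\calA_fe\|_\infty\lesssim\|e\|_\infty,\qquad\|\calA_fe\|_1\lesssim\|e\|_1,\\
\|\calA_fe-\calA_{\hat f}e\|_\infty\lesssim\|f-\hat f\|_{C^1}\|e\|_\infty .
\end{gathered}
\end{equation}
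We also use the interpolation inequality $\|v\|_{C^1}\lesssim\|v\|_\infty^{1-1/s}\|v\|_{C^s}^{1/s}$, valid on a cube for $s>1$.

\begin{lemma}\label{lem:rosenblatt}
Let $\mu,\hat\mu\in\calD^2(L,\gamma)$ and $Z=U_f^{-1}\circ U_{\hat f}$. Then $Z$ is biadapted, $Z_\#\hat\mu=\mu$, and $\|Z-\id\|_\infty\lesssim\|f-\hat f\|_\infty$. For every bounded vector field $e$,
\[
\Big|\int\langle e,Z-\id\rangle\,d\hat\mu-\int\calA_{\hat f}e\,d\mu\Big|\lesssim\|e\|_\infty\|f-\hat f\|_\infty\|f-\hat f\|_{C^1}.
\]
In particular, $\int\calA_fe\,d\mu=0$.
\end{lemma}

\begin{proof}
Let $f^{<j}$ be the marginal density of the first $j-1$ scalar coordinates, with $f^{<1}=1$. Define a vector field $w$ by
\[
w^j(x)=\frac1{\hat f^{<j}(x^{<j})}\int\big(\mathbf 1_{\{v^j\le x^j\}}-U^j_{\hat f}(x)\big)f(x^{<j},v^j,\dots,v^m)\,dv^j\cdots dv^m .
\]
The integral vanishes if $f$ is replaced by $\hat f$, so $\|w\|_\infty\lesssim\|f-\hat f\|_\infty$. If the denominator is replaced by $f^{<j}$, the expression becomes $U_f^j-U^j_{\hat f}$. Therefore
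\[
U_f-U_{\hat f}=w+O(\|f-\hat f\|_\infty^2).
\]
Since $U_f^{-1}$ is Lipschitz, the bound on $Z-\id$ follows. Taylor's formula in the identity $U_f\circ Z=U_{\hat f}$ gives $DU_f\,(Z-\id)=-w+O(\|f-\hat f\|_\infty^2)$. Replacing $DU_f$ by $DU_{\hat f}$, we get
\[
Z-\id=-(DU_{\hat f})^{-1}w+O\big(\|f-\hat f\|_\infty\|f-\hat f\|_{C^1}\big).
\]
Finally, Fubini's theorem shows that $-\int\langle(DU_{\hat f})^{-\top}e,w\rangle\,d\hat\mu=\int\calA_{\hat f}e\,d\mu$. The last assertion is the case $\hat f=f$.
\end{proof}

\begin{lemma}\label{lem:expansion}
Let $\mu,\nu,\hat\mu,\hat\nu\in\calD^2(L,\gamma)$, where $(\mu,\nu)$ is $\kappa$-stable. Let $\hat\Phi,\hat\Psi$ be the influence functions of any optimal $\hat\pi\in\bccpl(\hat\mu,\hat\nu)$, and put
\[
\epsilon_0=\|f-\hat f\|_\infty+\|g-\hat g\|_\infty,\qquad\epsilon_1=\|f-\hat f\|_{C^1}+\|g-\hat g\|_{C^1}.
\]
Then
\begin{equation}\label{eq:expansion}
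\Big|\theta_2(\mu,\nu)-\theta_2(\hat\mu,\hat\nu)-\int\hat\Phi\,d\mu-\int\hat\Psi\,d\nu\Big|\lesssim\epsilon_0\epsilon_1 .
\end{equation}
For fixed $(\mu,\nu)$, we have $\hat\Phi\to\Phi$ and $\hat\Psi\to\Psi$ in $L^2(\lambda)$ as $\epsilon_0\to0$.
\end{lemma}

Only the true pair is required to be stable.

\begin{proof}
Let $Z,Z'$ be the maps of Lemma~\ref{lem:rosenblatt} that push $\hat\mu$ to $\mu$ and $\hat\nu$ to $\nu$. Put
\[
\bar\pi=(Z,Z')_\#\hat\pi\in\bccpl(\mu,\nu),\qquad G=\int|x-y|^2d\bar\pi-\theta_2(\mu,\nu)\ge0 .
\]
The fields $\zeta=\id-Z^{-1}$ and $\zeta'=\id-(Z')^{-1}$ are uniformly $O(\epsilon_0)$. Since $\hat\pi$ is optimal, $\bar\pi$ minimizes over $\bccpl(\mu,\nu)$ the integral of $|x-\zeta(x)-y+\zeta'(y)|^2$. Up to functions of $x$ alone or of $y$ alone, this integrand is
\[
|x-y|^2+2\langle\zeta(x),y\rangle+2\langle x,\zeta'(y)\rangle-2\langle\zeta(x),\zeta'(y)\rangle .
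\]
Comparing $\bar\pi$ with $\pi^*$ and using stability, we find
\[
G\le2\int\langle\zeta,b_{\pi^*}-b_{\bar\pi}\rangle\,d\mu+2\int\langle\zeta',b'_{\pi^*}-b'_{\bar\pi}\rangle\,d\nu+O(\epsilon_0^2)\lesssim\epsilon_0\sqrt G+\epsilon_0^2 .
\]
Therefore
\begin{equation}\label{eq:regret}
G\lesssim\epsilon_0^2,\qquad\|b_{\bar\pi}-b_{\pi^*}\|_{L^1(\mu)}\lesssim\epsilon_0 .
\end{equation}
Next, expand the square in $\theta_2(\mu,\nu)+G=\int|Z(x)-Z'(y)|^2d\hat\pi$. This gives
\begin{multline*}
\theta_2(\mu,\nu)+G=\theta_2(\hat\mu,\hat\nu)+2\int\langle\id-b_{\hat\pi},Z-\id\rangle\,d\hat\mu\\
+2\int\langle\id-b'_{\hat\pi},Z'-\id\rangle\,d\hat\nu+O(\epsilon_0^2).
\end{multline*}
Now \eqref{eq:expansion} follows from Lemma~\ref{lem:rosenblatt} and \eqref{eq:regret}.

For the convergence, note that $b_{\bar\pi}\circ Z=b_{\hat\pi}+O(\epsilon_0)$ almost everywhere. By \eqref{eq:regret},
\[
\|b_{\hat\pi}-b_{\pi^*}\|_{L^1(\hat\mu)}\le\|b_{\pi^*}\circ Z-b_{\pi^*}\|_{L^1(\hat\mu)}+O(\epsilon_0).
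\]
The norm on the right tends to zero. Indeed, $Z\to\id$ uniformly, both $\hat\mu$ and $Z_\#\hat\mu$ have uniformly bounded densities, and $b_{\pi^*}$ can be approximated in $L^1$ by continuous functions. Since $\epsilon_1\lesssim\epsilon_0^{1/2}$, the bounds \eqref{eq:Abounds} give $\hat\Phi\to\Phi$ in $L^1$. The functions are uniformly bounded, so they converge in $L^2$. The same argument applies to $\hat\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

\begin{proof}
Since $s>1+m/2\ge2$, all laws involved lie in a fixed class $\calD^2(L',\gamma)$. By Lemma~\ref{lem:pilot}(a) and interpolation, outside an event of probability $O(1/n)$,
\[
\epsilon_0\epsilon_1\lesssim\ell_n^{(2s-1)/(2s+m)}=o(n^{-1/2}).
\]
On the exceptional event, $\epsilon_0\epsilon_1$ is bounded. By \eqref{eq:expansion}, the first quantity in \eqref{eq:onestep} differs from $\theta_2(\mu,\nu)$ by
\[
\frac2n\sum_{i\in I}\Big(\hat\Phi(X^{(i)})-\int\hat\Phi\,d\mu+\hat\Psi(Y^{(i)})-\int\hat\Psi\,d\nu\Big)
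\]
plus a remainder whose expected absolute value is $o(n^{-1/2})$, uniformly over the pairs considered. Given the pilots, the summands are independent, centered and uniformly bounded. This proves (i).

By Lemma~\ref{lem:expansion}, replacing $\hat\Phi,\hat\Psi$ by $\Phi,\Psi$ changes the sum by a centered term of conditional variance $o_{\mathbb P}(1/n)$. As $\int\Phi\,d\mu=\int\Psi\,d\nu=0$, averaging over both halves yields
\begin{equation}\label{eq:linear}
\hat\theta_n-\theta_2(\mu,\nu)=\frac1n\sum_{i=1}^n\big(\Phi(X^{(i)})+\Psi(Y^{(i)})\big)+o_{\mathbb P}(n^{-1/2}).
\end{equation}
The limit theorem follows. Chebyshev's inequality, applied conditionally on the pilots, and the $L^2$-convergence give $\hat\sigma_n^2\to\sigma^2$.

Since $\int\hat\Phi\,d\hat\mu=\int\hat\Psi\,d\hat\nu=0$, Lemma~\ref{lem:expansion} also shows that, within any fixed class $\calD^2(L'',\gamma'')$,
\begin{equation}\label{eq:derivative}
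\theta_2(\hat\mu,\hat\nu)=\theta_2(\mu,\nu)+\int\Phi\,(\hat f-f)+\int\Psi\,(\hat g-g)+o(\epsilon_0).
\end{equation}
Apply this to $\hat f=(1+\epsilon u)f$ and $\hat g=(1+\epsilon v)g$, with smooth $u,v$ that are centered under $\mu,\nu$. Such $u,v$ are dense among the centered square-integrable functions. Hence $\Phi(x)+\Psi(y)$ is the efficient influence function for the observations $(X^{(i)},Y^{(i)})\sim\mu\otimes\nu$. An estimator that is asymptotically linear with this influence function, as in \eqref{eq:linear}, is regular and efficient \cite[Lemma~25.23]{vdV98}. This proves (iii).

If $\mu=\nu$, then $b_{\pi^*}=b'_{\pi^*}=\id$, so $\sigma=0$. Conversely, suppose that $\sigma=0$. Take $v(x)=(v_t(x_{1:t}))_{t\le T}$ with $v_t\in C_c^\infty((0,1)^{dt};\R^d)$. For small $|\epsilon|$, the map $\id+\epsilon v$ is a biadapted diffeomorphism of $\calX$. The law $\mu_\epsilon=(\id+\epsilon v)_\#\mu$ stays in a class $\calD^2(L'',\gamma'')$, and its density is uniformly within $O(|\epsilon|)$ of $f$. By \eqref{eq:derivative}, and by pushing $\pi^*$ forward,
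\[
o(\epsilon)=\theta_2(\mu_\epsilon,\nu)-\theta_2(\mu,\nu)\le2\epsilon\,\E_{\pi^*}\langle X-Y,v(X)\rangle+O(\epsilon^2).
\]
Using both signs of $\epsilon$ and all $v$, we get $\E_{\pi^*}[X_t-Y_t\,|\,X_{1:t}]=0$. By symmetry, $\E_{\pi^*}[X_t-Y_t\,|\,Y_{1:t}]=0$. Hence
\[
\E_{\pi^*}|X_t-Y_t|^2=\E_{\pi^*}\langle X_t-Y_t,X_t\rangle-\E_{\pi^*}\langle X_t-Y_t,Y_t\rangle=0
\]
for every $t$, so $\mu=\nu$. This completes (ii).
\end{proof}

\section{Linking twisted costs with stability}
\label{sec:twist}

Let $p=2$ and $\mu,\nu\in\calD^2(L,\gamma)$. The difficulty in proving stability is that a deviation at one time changes the transport problems at all later times. We control this by showing that the one-period optimal maps are Lipschitz functions of the history, with values in $L^1$.

\subsection{One step of the recursion}

Let $S_t(x_{<t},\cdot):Q\to Q$ be the inverse of the Rosenblatt map of $\mu_{x_{<t}}$, and let $R_t(y_{<t},\cdot)$ be that of $\nu_{y_{<t}}$. These maps have bounded $C^2$-norm jointly in all variables, and they are uniformly bi-Lipschitz in the last one. For a history $\bh=(x_{<t},y_{<t})$ put
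\[
\tilde c_t(\bh,u,v)=c_t\big((x_{<t},S_t(x_{<t},u)),(y_{<t},R_t(y_{<t},v))\big).
\]
Then $V_{t-1}(\bh)=\OT(\tilde c_t(\bh,\cdot,\cdot);\lambda,\lambda)$.

\begin{lemma}\label{lem:step}
Suppose that $\|V_t\|_{C^2}\le K$ and that \eqref{eq:twist} holds at time $t$. Then there are maps $M_t^\bh:Q\to Q$ with the following properties.
\begin{enumerate}[(a)]
\item For every $\rho\in\cpl(\lambda,\lambda)$,
\[
\int|v-M_t^\bh(u)|\,d\rho\lesssim\Big(\int\tilde c_t(\bh,u,v)\,d\rho-V_{t-1}(\bh)\Big)^{1/2}.
\]
\item $\|M_t^\bh-M_t^{\bh'}\|_{L^1(\lambda)}\lesssim|\bh-\bh'|$.
\item $V_{t-1}$ is differentiable, and $\|\partial V_{t-1}\|_{C^1}\lesssim\|\partial\tilde c_t\|_{C^1}$ for each partial derivative $\partial$ in $\bh$. In particular, $\|V_{t-1}\|_{C^2}\lesssim1$.
\end{enumerate}
The constants depend only on $K,\tau,L,\gamma,d,T$.
\end{lemma}

\begin{proof}
Fix $\bh$, and let $(\phi,\psi)$ be potentials for the problem defining $V_{t-1}(\bh)$ in \eqref{eq:dpp}. By Lemma~\ref{lem:gradient} with $q=2$, an optimal plan satisfies $\nabla_{x_t}c_t(x_t,y_t)=\nabla\phi(x_t)$ almost surely. By \eqref{eq:twist}, this equation determines $y_t$ as a Borel function $y^*(x_t)$ for almost every $x_t$. Moreover,
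\[
\tau|y_t-y^*(x_t)|\le|\nabla_{x_t}c_t(x_t,y_t)-\nabla\phi(x_t)|\qquad\text{for all }y_t .
\]
Integrate this against an arbitrary plan and apply Lemma~\ref{lem:gradient} again. In the coordinates $(u,v)$ the result is (a), where $M_t^\bh$ is $y^*$ written in these coordinates. In particular, $\rho^\bh=(\id,M_t^\bh)_\#\lambda$ is the unique optimizer.

Write $\tilde c^\bh=\tilde c_t(\bh,\cdot,\cdot)$ and $\Delta=\|M_t^\bh-M_t^{\bh'}\|_{L^1(\lambda)}$. By (a) and the optimality of $\rho^{\bh'}$ for $\tilde c^{\bh'}$,
\[
\Delta^2\lesssim\int\tilde c^\bh\,d(\rho^{\bh'}-\rho^\bh)\le\int(\tilde c^\bh-\tilde c^{\bh'})\,d(\rho^{\bh'}-\rho^\bh)\lesssim|\bh-\bh'|\,\Delta .
\]
The last step uses that $\tilde c^\bh-\tilde c^{\bh'}$ has Lipschitz constant $O(|\bh-\bh'|)$ in $v$. This proves (b).

Finally,
\[
\int(\tilde c^{\bh'}-\tilde c^\bh)\,d\rho^{\bh'}\le V_{t-1}(\bh')-V_{t-1}(\bh)\le\int(\tilde c^{\bh'}-\tilde c^\bh)\,d\rho^\bh .
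\]
By the preceding estimate, the outer terms differ by $O(|\bh-\bh'|^2)$. Hence $V_{t-1}$ is differentiable, with
\[
\partial V_{t-1}(\bh)=\int_Q\partial\tilde c_t\big(\bh,u,M_t^\bh(u)\big)\,du .
\]
Together with (b), this gives (c).
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:stable} and Corollary~\ref{cor:phase}}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let the pair be $\tau$-twisted. Since $V_T=0$, Lemma~\ref{lem:step} applies at all times by backward induction. By its part (b), we may choose $M_t^\bh(u)$ jointly Borel in $(\bh,u)$.

Let $(X,Y)\sim\pi\in\bccpl(\mu,\nu)$, and define $U_t,U'_t$ by $X_t=S_t(X_{<t},U_t)$ and $Y_t=R_t(Y_{<t},U_t')$. Given $(X_{<t},Y_{<t})$, both are uniform. The variables
\[
G_t=\E\big[c_t(X_{1:t},Y_{1:t})\,\big|\,X_{<t},Y_{<t}\big]-V_{t-1}(X_{<t},Y_{<t})
\]
are nonnegative. Their expectations telescope to $G:=\E|X-Y|^2-\theta_2(\mu,\nu)$. Define recursively
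\[
Y^*_t=R_t\Big(Y^*_{<t},M_t^{(X_{<t},Y^*_{<t})}(U_t)\Big).
\]
Then $Y^*=\mathsf T(X)$ for an adapted map $\mathsf T$ that does not depend on $\pi$. As $R_t$ is Lipschitz,
\begin{multline*}
|Y_t-Y^*_t|\lesssim|Y_{<t}-Y_{<t}^*|+\big|U'_t-M_t^{(X_{<t},Y_{<t})}(U_t)\big|\\
+\big|M_t^{(X_{<t},Y_{<t})}(U_t)-M_t^{(X_{<t},Y^*_{<t})}(U_t)\big| .
\end{multline*}
Condition on $(X_{<t},Y_{<t})$, which determines $Y_{<t}^*$. Parts (a) and (b) of Lemma~\ref{lem:step} give
\[
\E|Y_t-Y_t^*|\lesssim\E|Y_{<t}-Y^*_{<t}|+\E\sqrt{G_t}.
\]
By induction, $\E|Y-\mathsf T(X)|\lesssim\sqrt G$. Thus the only optimizer is $\pi^*=(\id,\mathsf T)_\#\mu$, and $\|b_\pi-b_{\pi^*}\|_{L^1(\mu)}\lesssim\sqrt G$. Exchanging $\mu$ and $\nu$ completes the proof of stability.

\medskip\noindent\textbf{Case (i).}
The components of the Rosenblatt map of $\nu_{y_{<t}}$ are ratios of partial integrals of $g_t$. Their derivatives in $y_{<t}$ therefore have $C^1$-norm $O(\varepsilon)$. Implicit differentiation gives $\|\nabla_{y_{<t}}R_t\|_{C^1}\lesssim\varepsilon$.

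Let $e_t$ be the sum of the supremum norm and the Lipschitz constant of $\nabla_yV_t$, so that $e_T=0$. Suppose that $\|V_t\|_{C^2}\lesssim1$ and $e_t\le1$. Then $\nabla_{y_t}V_t$ is $1$-Lipschitz in $x_t$. By symmetry of mixed derivatives, $\nabla_{x_t}V_t$ is $1$-Lipschitz in $y_t$. Since $c_t=|x_t-y_t|^2+V_t$, condition \eqref{eq:twist} holds at time $t$ with $\tau=1$. The chain rule gives
\[
\nabla_{y_{<t}}\tilde c_t=\nabla_{y_{<t}}V_t+(\nabla_{y_{<t}}R_t)^\top\nabla_{y_t}c_t,
\]
where $V_t$ and $c_t$ are evaluated at the transformed points. By Lemma~\ref{lem:step}(c), $\|V_{t-1}\|_{C^2}\lesssim1$ and $e_{t-1}\lesssim e_t+\varepsilon$, with constants independent of $\varepsilon$. For small $\varepsilon$ the induction runs through all times.

\medskip\noindent\textbf{Cases (ii) and (iii).}
We show by backward induction that
\[
V_t(x_{1:t},y_{1:t})=\|F^t_\mu(x_{1:t},\cdot)-F^t_\nu(y_{1:t},\cdot)\|_{L^2(\lambda)}^2,
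\]
where the right-hand side is zero for $t=T$. If this holds at time $t$, then
\begin{equation}\label{eq:mixed}
\partial_{x_t}\partial_{y_t}c_t=-2-2\big\langle\partial_{x_t}F_\mu^t,\partial_{y_t}F_\nu^t\big\rangle_{L^2(\lambda)} .
\end{equation}
This is at most $-2+2\Lambda(\mu)\Lambda(\nu)$. In case (iii) it is at most $-2$, because both derivatives have nonnegative components. Hence \eqref{eq:twist} holds. For a cost with nonpositive mixed derivative the quantile coupling is optimal, which gives the formula at time $t-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
Each class in the statement contains $\lambda$ and, for all small $\alpha$, the product law with density $\eta_{(\alpha,0,0)}(x^m)$. Their squared distance is $\alpha^2$. Le Cam's two-point argument, at a small fixed $\alpha>0$ and at $\alpha+n^{-1/2}$, shows that every risk is $\gtrsim n^{-1/2}$.

(i) For small $L$ we have $\calD^s(L,\gamma)\subseteq\calD^2(1,\gamma)$ and $\|\nabla_{y_{<t}}g_t\|_{C^1}\lesssim L$ on this class. By Theorem~\ref{thm:stable}(i), all pairs are stable with a common $\kappa$, so Theorem~\ref{thm:clt}(i) applies. The case $L\ge L^*$ is Theorem~\ref{thm:minimax}.

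(ii) Let $\Lambda_0\le1$. Then \eqref{eq:mixed} is nonpositive, so the Knothe--Rosenblatt coupling $(U_f^{-1},U_g^{-1})_\#\lambda$ is optimal for every pair in the class. Take the pilots in this class, and let $\hat\pi$ be their Knothe--Rosenblatt coupling. In the proof of Lemma~\ref{lem:expansion}, $\bar\pi$ is then the Knothe--Rosenblatt coupling of $(\mu,\nu)$, so $G=0$. Thus \eqref{eq:expansion} holds without stability, and the proof of Theorem~\ref{thm:clt}(i) gives the rate $n^{-1/2}$.

Let $\Lambda_0>1$. In Example~\ref{ex:ties} with $p=2$ and $d=1$, we have $\Lambda(\mu^0)=\Lambda(\nu)=\|a'\|_\infty=1$. The conditional quantile functions of $\mu^\omega$ are bounded in $C^2$ and lie uniformly within $O(h^s)$ of those of $\mu^0$. By interpolation they converge in $C^1$, so $\Lambda(\mu^\omega)\to1$ uniformly in $\omega$. For large $n$ the whole family lies in the class, and Lemma~\ref{lem:fuzzy} gives the lower bound. The upper bound follows from Theorem~\ref{thm:minimax}.
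\end{proof}

\end{document}
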